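\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{Remarks}{Remarks}
\newtheorem*{Remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\ep}{\epsilon}
\newcommand{\LL}{\mathcal L}

\begin{document}
\title[Counterexamples to two transformation formulas]{Counterexamples to the $D_{k+2}$ and $E_7$ transformation formulas for elliptic hypergeometric integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the transformation formula attached to Brodie's $D_{k+2}$ duality, conjectured by Spiridonov and Vartanov, is false for every even $k$. So is the formula attached to the $E_7$ duality of Kutasov and Lin. In each case one side has a pole of higher order than the other side allows. We find this pole by specializing a parameter to a point of a geometric progression, and isolate it by inverting a triangular interpolation matrix.
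\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Dolan and Osborn~\cite{DO} noticed that Seiberg duality, read at the level of superconformal indices, is Rains' transformation~\cite{Rains} of elliptic hypergeometric integrals of type $A$. Spiridonov and Vartanov~\cite{SV} then turned a long list of proposed dualities into conjectured transformation formulas. One of these comes from Brodie's duality~\cite{Brodie} for gauge theories with two adjoint fields and a superpotential of type $D_{k+2}$. Kutasov and Lin~\cite{KL1} later proposed a companion of type $E_7$.

For even $k$, and for $E_7$, the proposals need a truncation of the chiral ring that does not follow from the superpotential, and their status has been unclear. In their favour, the anomalies match, and the two indices agree in the limit of large rank~\cite{KL2,Bajc}. Against them, Intriligator and Nardoni~\cite{IN} met difficulties in following deformations of the theories. A three-dimensional version was tested for odd $k$ in~\cite{HKP}; see~\cite{HRW} for recent work on index identities. We know of no earlier proof or disproof of these two formulas at finite rank. Our purpose is to disprove them.

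We begin by stating the formulas. Throughout, $0<p,q<1$ and $\log p/\log q$ is irrational. Let $\theta_p(z)=(z;p)_\infty(p/z;p)_\infty$ and
\[
\Gamma(z)=\prod_{i,j\ge0}\frac{1-p^{i+1}q^{j+1}/z}{1-p^iq^jz}.
\]
We use the standard relations
\begin{equation}\label{gamma}
\begin{gathered}
\Gamma(qz)=\theta_p(z)\Gamma(z),\qquad \Gamma(z)\Gamma(pq/z)=1,\\
\Gamma(z)\Gamma(pqz)=-z^{-1}\Gamma(pz)\Gamma(qz).
\end{gathered}
\end{equation}
The two cases are described by four integers:
\[
\begin{array}{l|cccc}
&d&a&b&h\\ \hline
D_{k+2}\ (k\ge2\text{ even})&k+1&1&k/2&k/2\\
E_7&9&2&3&5
\end{array}
\]
Put $\tau=(pq)^{1/d}$ and
\begin{gather*}
D(u)=1-u^a-u^b+u^{d-a}+u^{d-b}-u^d,\\
M(u)=\frac{1-u^{6h}}{D(u)}=\sum_lM_lu^l.
\end{gather*}
For $D_{k+2}$ we have $M(u)=(1+u+\dots+u^{k-1})(1+u^h+u^{2h})$. For $E_7$, $M(u)$ is a polynomial with coefficients
\[
M_0,\dots,M_{21}=1,0,1,1,1,2,1,2,2,2,2,2,2,2,2,1,2,1,1,1,0,1.
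\]
Let $s=(s_1,\dots,s_F)$ and $t=(t_1,\dots,t_F)$. We call a pair $(s_r,t_r)$ a \emph{flavor}. Set
\begin{gather*}
W(u)=\frac{\Gamma(\tau^au)\Gamma(\tau^a/u)\Gamma(\tau^bu)\Gamma(\tau^b/u)}{\Gamma(u)\Gamma(1/u)},\\
\Delta(z)=\prod_{1\le i<j\le N}W(z_i/z_j)\prod_{i=1}^N\prod_{r=1}^F\Gamma(s_rz_i)\Gamma(t_r/z_i).
\end{gather*}
When all $|s_r|,|t_r|<1$, define
\[
I_N(s,t)=\frac{c_N}{N!}\int_{|z_i|=1,\ z_1\cdots z_N=1}\Delta(z)\prod_{i=1}^{N-1}\frac{dz_i}{2\pi iz_i},
\]
where $c_N=\big((p;p)_\infty(q;q)_\infty\Gamma(\tau^a)\Gamma(\tau^b)\big)^{N-1}$. For other parameters, $I_N$ is defined by analytic continuation.

Let $\tilde N=6hF-N$. The conjectured formula says that, under the balancing condition
\begin{equation}\label{bal}
s_1t_1s_2t_2\cdots s_Ft_F=\tau^{dF-N},
\end{equation}
we have
\begin{equation}\label{conj}
I_N(s,t)=\prod_l\prod_{r,r'=1}^F\Gamma(\tau^ls_rt_{r'})^{M_l}\;I_{\tilde N}(s',t').
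\end{equation}
Here $s'_r=\omega/s_r$, $t'_r=\tau^{2d-6h}/(\omega t_r)$ and $\omega^{\tilde N}=c_0(s_1\cdots s_F)^{6h}$. The value of the constant $c_0$ will play no role.

\begin{Theorem}[Failure of the $D_{k+2}$ and $E_7$ transformations]\label{th:main}
Fix $p$, $q$, and either the case $D_{k+2}$ with $k$ even or the case $E_7$. There is a constant $C$ such that \eqref{conj} is false whenever $N\ge C$ and $dF-N\ge C$.
\end{Theorem}

\begin{Remarks}\
\begin{enumerate}
\item The inequality $N<dF$ is the condition for \eqref{bal} to have a solution with all $|s_r|,|t_r|<1$. The theorem covers this whole range, apart from a margin of bounded width. In particular, it covers asymptotically free theories, where $N>F$.
\item We do not decide the case of odd $k$.
\end{enumerate}
\end{Remarks}

One step of our method, Lemma~\ref{lem:newton}, adapts a device from the work of Bhatnagar and Rai~\cite{BR} on the expansion formulas of Liu and of Wang and Ma. They use the functions $y^j(1/y;q)_j/(aqy;q)_j$, which vanish at $y=1,q,\dots,q^{j-1}$. An expansion in these functions terminates on the progression $y=q^m$, and the values there form a triangular matrix, the Bailey matrix. Its inverse recovers the individual terms, and the identity theorem connects the terminating statement with the non-terminating one.

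Our proof has three steps, and a triangular matrix enters in the last.
\begin{enumerate}
\item At $s_1t_1=\tau^{-4h}$, the singular part of $I_N$ is a finite sum over configurations of points on geometric progressions.
\item One of these configurations gives a pole of too high an order.
\item Spare flavors insert theta functions into the integral. Inverting a triangular matrix of their values on the progression lets us single out an offending term, so that it cannot cancel.
\end{enumerate}
The contours, and the insertion of theta functions through special flavors, follow Rains~\cite{Rains}. Poles of the index in flavor parameters were studied by Gaiotto, Rastelli and Razamat~\cite{GRR}, and elliptic expansion bases by Schlosser~\cite{Schlosser}.

In \S\ref{sec:cont} we continue the integrals and derive a necessary condition for \eqref{conj}. The finite sums are set up in \S\ref{sec:sums}, and the offending term is computed in \S\ref{sec:res}. The inversion is carried out in \S\ref{sec:inv}, and Theorem~\ref{th:main} is proved in \S\ref{sec:proof}.

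\section{Analytic continuation and a necessary condition}\label{sec:cont}
Let $\Lambda$ be the multiplicative semigroup generated by $1,\tau,p,q$. Each of its elements can be written uniquely as $\tau^cp^\mu q^\lambda$, with $0\le c<d$ and $\mu,\lambda\ge0$. Since $1/\Gamma(u)\Gamma(1/u)=\theta_p(u)\theta_q(1/u)$, the poles of $W$ have order at most $2$ and lie at points $\ell^{\pm1}$ with $\ell\in\Lambda\setminus\{1\}$.

Consider a bounded open set $\Omega\ni0$ with piecewise smooth boundary. Call it \emph{admissible} if it contains all the points $t_rp^iq^j$, its closure contains none of the points $1/(s_rp^iq^j)$, and $\ell\overline\Omega\subset\Omega$ for all $\ell\in\Lambda\setminus\{1\}$. For such a set, let
\begin{gather*}
J_B(s,t)=\frac1{N!}\int_{(\partial\Omega)^N}(z_1\cdots z_N)^B\Delta(z)\prod_i\frac{dz_i}{2\pi iz_i}\qquad(B\in\mathbb Z),\\
J^+(s,t)=\frac1{N!}\int_{(\partial\Omega)^N}\frac{\Delta(z)}{1-z_1\cdots z_N}\prod_i\frac{dz_i}{2\pi iz_i}.
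\end{gather*}
For $J^+$ we also require $z_1\cdots z_N\ne1$ on $\overline\Omega^{\,N}$.

\begin{Lemma}[Continuation of the integrals]\label{lem:cont}
These integrals do not depend on $\Omega$. The function $I_N$ continues holomorphically, by
\begin{equation}\label{Icont}
I_N(s,t)=c_N\big(J^+(s,t)+J^+(t,s)-J_0(s,t)\big),
\end{equation}
to the complement of the hypersurfaces
\begin{equation}\label{hyp}
s_rt_{r'}\in\Lambda^{-1},\qquad s_{r_1}\cdots s_{r_N}\in\Lambda^{-1},\qquad t_{r_1}\cdots t_{r_N}\in\Lambda^{-1}.
\end{equation}
Further, for generic $\beta$ on the unit circle,
\begin{equation}\label{fourier}
I_N(\beta s,t/\beta)=c_N\sum_{B\in\mathbb Z}J_B(s,t)\beta^{-NB},
\end{equation}
provided the series converges in an annulus containing that circle.
\end{Lemma}

\begin{Remark}
The proof applies equally when $\Delta$ is multiplied by a symmetric function $\Psi(z)$ holomorphic on $(\mathbb C^*)^N$. One uses $\Psi(\beta z)$ on the left of \eqref{fourier}, and $\Psi(1/z)$ in the second term of \eqref{Icont}. We then write $I_N[\Psi]$ and $J_B[\Psi]$.
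\end{Remark}

\begin{proof}
Off the hypersurfaces \eqref{hyp}, take a small disc about $0$, together with small discs about the remaining points of $\bigcup_rt_r\Lambda$. Let the relative radii of the latter increase as the modulus of the centre decreases. This set meets all the requirements, and continues to do so for nearby parameters.

The intersection of two admissible sets is admissible. So, to prove independence, we may assume $\Omega\subset\Omega'$. The admissible sets
\[
\Omega_u=\Omega\cup\big(\Omega'\cap\{|z|<u\}\big)
\]
pass from $\Omega$ to $\Omega'$. If $u'/u>1$ is close to $1$, then $\ell\overline{\Omega_{u'}}\subset\Omega_u$ for all $\ell\in\Lambda\setminus\{1\}$. Thus the variables can be moved one at a time from $\partial\Omega_u$ to $\partial\Omega_{u'}$ without meeting a pole.

When all $|s_r|,|t_r|<1$, Fourier expansion gives $I_N=c_N\sum_BJ_B$. Also $J^+=\sum_{B\ge0}J_B$ and $J_{-B}(s,t)=J_B(t,s)$ there. This proves \eqref{Icont}. In general, rescaling $z$ shows that
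\[
J^+(\beta s,t/\beta)=\sum_{B\ge0}J_B(s,t)\beta^{-NB}
\]
for large $|\beta|$. The identity theorem extends this to wherever the series converges. The terms with $B\le0$ are treated in the same way, and \eqref{fourier} follows.
\end{proof}

From now on, put
\[
L=4h,\qquad s_1t_1=\tau^{-L}e^\ep,\qquad
\rho_0=\begin{cases}2&\text{for }D_{k+2},\\3&\text{for }E_7.\end{cases}
\]

\begin{Proposition}[A necessary condition]\label{prop:nec}
Suppose \eqref{conj} holds and $F\ge3$. Consider a point satisfying \eqref{bal} and $\ep=0$ that lies on no other hypersurface \eqref{hyp}. Then, on the locus \eqref{bal}, the function $\ep^{\rho_0}I_N$ is holomorphic near this point.
\end{Proposition}

\begin{proof}
We first show that $I_{\tilde N}(s',t')$ is holomorphic at a generic point of $\ep=0$, by checking the hypersurfaces \eqref{hyp} for it. We have $s'_1t'_1=\tau^{2d-2h}<1$. The other products $s'_rt'_{r'}$ are non-constant, since $F\ge3$. A product of $\tilde N$ of the $s'_r$, or of the $t'_r$, is multiplied by $\beta^{\pm N}$ under $(s,t)\mapsto(\beta s,t/\beta)$. So it is non-constant too.

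The gamma factors in \eqref{conj} have a pole of order $\sum_{i\ge0}M_{L-di}$ along $\ep=0$. This is $M_{2k}+M_{k-1}=2$ for $D_{k+2}$, and $M_{20}+M_{11}+M_2=3$ for $E_7$. Hence the coefficients of $\ep^{-j}$ in $I_N$, for $j>\rho_0$, vanish generically. They are holomorphic in the remaining parameters near the given point, so they vanish there.
\end{proof}

\section{Finite sums over geometric progressions}\label{sec:sums}
Fix a real number $t_1>\tau^{-L}$ that is multiplicatively independent of $p$ and $q$. Then $|s_1|<1$ for small $\ep$. The finitely many points $\nu=t_1\tau^cp^\mu q^\lambda$ of $t_1\Lambda$ with $\nu>1$ are called \emph{nodes}. A \emph{cluster} of size $m$ is a multiset $V=\{\nu_1\ge\dots\ge\nu_m\}$ of nodes. We write $(c_i,\mu_i,\lambda_i)$ for the exponents of $\nu_i$.

Put $z_i=\nu_ie^{\zeta_i}$. For $H$ holomorphic near $\zeta=0$, define
\[
R_V(H)=\frac1{|\operatorname{Aut}V|}\oint H\prod_{i<j}W(z_i/z_j)\prod_{i=1}^m\Gamma(s_1z_i)\Gamma(t_1/z_i)\frac{d\zeta_i}{2\pi i}.
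\]
Here $|\operatorname{Aut}V|$ is the product of the factorials of the multiplicities. The radius of the circle for $\zeta_i$ depends only on $\nu_i$, increases as $\nu_i$ decreases, and is much smaller than $|\ep|$. The integrand is a holomorphic function times powers of the linear forms $\zeta_i$, $\zeta_i+\ep$ and $\zeta_j-\zeta_i$. So $R_V(H)$ is a Laurent series in $\ep$.

Call a set $T\subset\{1,\dots,m\}$ \emph{closed} if, whenever $i<j$, $j\in T$ and $W$ has a pole at $\nu_j/\nu_i$, we also have $i\in T$. Let
\[
\dim T=\#\{i\in T:c_i=0\}+\sum_{i<j\text{ in }T}(\text{order of the pole of $W$ at }\nu_j/\nu_i)-|T|,
\]
where zeros of $W$ count negatively. Note that $\dim T\le|T|(|T|-1)$.

\begin{Lemma}[A vanishing criterion]\label{lem:van}
Let $T$ be closed. If $H$ vanishes to order greater than $\dim T$ in the variables $\zeta_i$, $i\in T$, then $R_V(H)=0$. In particular, $R_V=0$ if $\dim T<0$.
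\end{Lemma}

\begin{proof}
Multiply the radii of the variables in $T$ by $u$, and let $u\to0$. No pole is crossed, because $T$ is closed. If $H$ vanishes to order $j$, the integral is $O(u^{j-\dim T})$.
\end{proof}

Different clusters can cancel one another, and we must group them accordingly. The \emph{type} $\pi$ of $V$ is the pair of multisets $\{(c_i,\mu_i)\}$ and $\{(c_i,\lambda_i)\}$. The \emph{power sums} of $\pi$ are the expressions
\[
\sum_{i:\,(c_i,\mu_i)=(c,\mu)}\zeta_i^j,\qquad\sum_{i:\,(c_i,\lambda_i)=(c,\lambda)}\zeta_i^j\qquad(j\ge1).
\]
They make sense on every cluster of type $\pi$.

We say that a meromorphic function $G$ has \emph{multiplier} $\gamma$ if
\[
G(pqz)G(z)=\gamma\,G(pz)G(qz).
\]
By \eqref{gamma}, the function $\Gamma(sz)\Gamma(t/z)$ has multiplier $pq/(st)$. So $W(z/w)$, as a function of $z$, has multiplier $\tau^{d-2a-2b}=\tau^{-1}$. Condition \eqref{bal} says that the product over all flavors has multiplier $\tau^N$.

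\begin{Lemma}[Dependence on the type]\label{lem:type}
Let $G$ have multiplier $\gamma$, and be finite and non-zero at the nodes. Put $\sigma(V)=\sum_i\mu_i\lambda_i$. Then, for every cluster $V$ of type $\pi$,
\[
\prod_iG(z_i)=\gamma^{\sigma(V)}G_\pi E_\pi.
\]
Here $G_\pi$ is a non-zero number, and $E_\pi$ is a series in the power sums with constant term $1$. Both depend on $V$ only through $\pi$.
\end{Lemma}

\begin{proof}
By induction, $G(wp^\mu q^\lambda)=\gamma^{\mu\lambda}G(wp^\mu)G(wq^\lambda)/G(w)$. Take $w=t_1\tau^{c_i}e^{\zeta_i}$, multiply over $i$, and expand the logarithm in the $\zeta_i$.
\end{proof}

Put $\gamma_m=\tau^{m-d}s_1t_1$. For a type $\pi$ of size $m$ and a series $\psi$ in its power sums, define the finite sum
\[
\LL_\pi(\psi)=\sum_{V\text{ of type }\pi}\gamma_m^{\sigma(V)}R_V(\psi).
\]
By Lemma~\ref{lem:van}, terms of $\psi$ of degree greater than $m(m-1)$ do not contribute. We call $\pi$ \emph{excessive} if $\LL_\pi(\psi)$ has a pole of order greater than $\rho_0$ at $\ep=0$, for some monomial $\psi$ in the power sums.

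\section{The $D_{k+2}$ and $E_7$ residues}\label{sec:res}
Let
\[
S=\{0,1,\dots,2k\}\ \text{ for }D_{k+2},\qquad S=\{0,2,3,\dots,17,18,20\}\ \text{ for }E_7,
\]
and let $V_S=\{t_1\tau^n:n\in S\}$. In this section we index the variables of $V_S$ by $n\in S$.

\begin{Proposition}[An excessive type]\label{prop:exc}
Let $\pi$ be the type of $V_S$. Then $\LL_\pi(1)$ has a pole of order exactly $\rho_0+1$.
\end{Proposition}

\begin{Remark}
For $k=2$, the first part of the proof is the evaluation
\begin{multline*}
\oint\frac{(\zeta_2-\zeta_0)^2(\zeta_3-\zeta_1)^2(\zeta_4-\zeta_2)^2}
{\zeta_0\zeta_3(\zeta_1+\ep)(\zeta_4+\ep)(\zeta_4-\zeta_0)^2\prod_{n=1}^4(\zeta_n-\zeta_{n-1})^2}
\prod_{n=0}^4\frac{d\zeta_n}{2\pi i}\\
=-\frac2{\ep^3}.
\end{multline*}
\end{Remark}

\begin{proof}
We compute the term of $V_S$, and then show that all other terms vanish.

\smallskip\noindent\emph{The term of $V_S$.}
For $n>0$, the order of the pole of $W$ at $\tau^n$ is
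\[
\kappa(n)=[n\equiv a]+[n\equiv b]-[n\equiv-a]-[n\equiv-b].
\]
Congruences are modulo $d$, and a bracket is $1$ or $0$ according as the statement in it is true or false. Thus
\begin{equation}\label{kappa}
1-\sum_{n>0}\kappa(n)u^n=\frac{D(u)}{1-u^d}.
\end{equation}
The integrand of $R_{V_S}(1)$ is
\[
U(\zeta,\ep)\prod_{n\equiv0}\zeta_n^{-1}\prod_{n\equiv L}(\zeta_n+\ep)^{-1}\prod_{n<n'}(\zeta_{n'}-\zeta_n)^{-\kappa(n'-n)},
\]
where $U$ is holomorphic and $U(0,0)\ne0$. Exactly $\rho_0$ elements of $S$ are congruent to $L$. They are $k-1,2k$ for $D_{k+2}$, and $2,11,20$ for $E_7$.

For $n\in S$, let
\[
o_n=[n\equiv0]+\sum_{n'\in S,\ n'<n}\kappa(n-n').
\]
Put $v(u)=1/(1-u)$ for $D_{k+2}$, and $v(u)=1/(1-u)-u$ for $E_7$. In both cases, direct multiplication gives $1-D(u)v(u)=u^h-u^{2h}$. By \eqref{kappa}, $o_n-1$ is the coefficient of $u^n$ in
\[
\frac{1-D(u)v(u)}{1-u^d}=\frac{u^h-u^{2h}}{1-u^d}.
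\]
(For $E_7$, the series $v$ also counts the absent index $19$. This is harmless, as $\kappa(1)=0$.) So $o_n-1$ is $1$ for $n=h$ and $n=h+d$, is $-1$ for $n=2h$, and is $0$ for all other $n\in S$.

By homogeneity, the leading term of $R_{V_S}(1)$ is $U(0,0)\ep^{-\rho_0}$ times the coefficient of $\zeta_h\zeta_{h+d}/\zeta_{2h}$ in
\[
\prod_{n<n'}(1-\zeta_n/\zeta_{n'})^{-\kappa(n'-n)}\prod_{n\equiv L}(1+\zeta_n/\ep)^{-1},
\]
provided this coefficient is not zero. Regard a factor $\zeta_n/\zeta_{n'}$ as an arrow from $n$ to $n'$, and $\zeta_n/\ep$ as an arrow from $n$ to infinity. The number of arrows over any gap is a partial sum of the $o_n-1$, so it is $0$ or $1$. The arrows therefore form two increasing paths. One runs from $h$ to $2h$. The other runs from $h+d$ to $L$, and then to infinity.

A step of length $n$ has weight $\kappa(n)$. By \eqref{kappa}, the paths of total length $l<d$ have total weight $M_l$. The coefficient is therefore
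\[
-M_hM_{3h-d}/\ep=-2/\ep.
\]
So $R_{V_S}(1)$ has a pole of order $\rho_0+1$.

\smallskip
Now let $V$ be any cluster of type $\pi$ with $R_V(1)\ne0$. For each $c$, it is obtained by matching the distinct exponents $\mu$ of $V_S$ with the distinct exponents $\lambda$. Let $A$ be the set of $c$ such that $t_1\tau^c\in V$, where $0\le c<d$, and let $v_c$ be its indicator function on $\mathbb Z$. The corresponding variables form a closed set. The first of them is a closed set by itself, so Lemma~\ref{lem:van} gives $\min A=0$ if $A$ is not empty.

\smallskip\noindent\emph{Uniqueness for $D_{k+2}$.}
The class $c=k$ of $V_S$ consists of the single node $t_1\tau^k$. So $k\in A$, and hence $0\in A$. Split $A$ into maximal runs $[i,j]$ of consecutive integers. The number of pairs at distance $1$ is $|A|$ minus the number of runs. The one pair at distance $k$ cancels the contribution of $c=0$. The pairs at distances $h$ and $h+1$ telescope along each run. Therefore
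\[
\dim A=\sum_{[i,j]}\big(v_{j-h}-v_{i-h-1}-1\big).
\]
Every term is at most $0$, so by Lemma~\ref{lem:van} every term is $0$. The first run is then $[0,j]$ with $j\ge h$. A later run would start at some $i$ with $h+2\le i\le2h$. Then $v_{i-h-1}=1$, and its term would be negative. So $A=\{0,\dots,k\}$. Each class has at most two nodes, and it follows that $V=V_S$.

\smallskip\noindent\emph{Uniqueness for $E_7$.}
The class $c=1$ consists of the single node $t_1\tau^{10}$. Adding it to $A$ gives a closed set $T$. If $A$ were empty, we would have $\dim T=-1$; so $v_0=1$. Now
\begin{align*}
\dim T={}&v_4(v_2-1)+v_5(v_2+v_3-1)+v_6(v_3+v_4-2)+v_7(v_4+v_5-2)\\
&+v_8(v_5+v_6-v_2-1)+(v_7+v_8-v_3-v_4-1)\\
={}&-v_4(2-v_2-v_7)-(1-v_5)(v_3+v_7+v_2v_8)\\
&-v_5(1-v_2)(1-v_8)-\big(1-v_6(v_3+v_4+v_8-2)\big).
\end{align*}
None of the last four terms is positive, so all four vanish. The fourth gives $v_3=v_4=v_6=v_8=1$. The first then gives $v_2=v_7=1$, and the second gives $v_5=1$.

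So $V$ can differ from $V_S$ in only two ways. Omitting the factor $t_1$, the pair $\tau^9,\tau^{18}$ may be replaced by $\tau^9p,\tau^9q$, and the pair $\tau^{11},\tau^{20}$ by $\tau^{11}p,\tau^{11}q$. None of these four new points divides $\tau^{13}$ in $\Lambda$. Hence the nodes $\tau^n$ of $V$ with $n\le12$ form a closed set, as do those with $n\le13$. For $V_S$, both sets have dimension $0$.

Deleting $\tau^{11}$ from the first set does not change its dimension, while deleting $\tau^9$ lowers it by at least $\kappa(3)=1$. So $\tau^9$ is present. Deleting $\tau^{11}$ from the second set lowers its dimension by $\kappa(2)=1$. So $\tau^{11}$ is present too, and $V=V_S$.
\end{proof}

\section{Isolating a term by matrix inversion}\label{sec:inv}
Let $\pi$ now be an excessive type of the smallest possible size $m$; one exists by Proposition~\ref{prop:exc}. Let $\rho>\rho_0$ be the largest order of a pole of $\LL_\pi(\psi)$, as $\psi$ runs over monomials in the power sums. Among the monomials attaining $\rho$, fix one of the largest degree, and call it $\psi$. Then there is a constant $c_\pi\ne0$ such that
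\begin{equation}\label{socle}
\LL_\pi(\psi E)=c_\pi\ep^{-\rho}+O(\ep^{1-\rho})
\end{equation}
for every series $E$ in the power sums with constant term $1$ and with coefficients holomorphic in $\ep$.

Put $K=m(m+1)+1$. The node with exponents $(c,\mu,\lambda)$ is congruent to $t_1\tau^{c+d\lambda}$ modulo $p^{\mathbb Z}$, and to $t_1\tau^{c+d\mu}$ modulo $q^{\mathbb Z}$. Choose $l_0$ greater than all of these exponents of $\tau$, and put $n=Kl_0+1$.

Let $\Theta_p$ be the space of holomorphic functions on $\mathbb C^*$ with $g(pz)=(-z)^{-n}g(z)$. As is well known, its non-zero elements are the constant multiples of the products $\prod_{j=1}^n\theta_p(u_jz)$ with $u_1\cdots u_n=1$.

Let $\xi_0,\dots,\xi_{n-2}$ list the progression $t_1,t_1\tau,\dots,t_1\tau^{l_0-1}$, with each point repeated $K$ times. For generic $\eta$ and $0\le j\le n-1$, define
\[
f_j(z)=\theta_p(z/\eta)^{n-1-j}\,\theta_p\big(\eta^{n-1-j}\xi_0\cdots\xi_{j-1}z\big)\prod_{i<j}\theta_p(z/\xi_i)\in\Theta_p.
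\]
These take the place of the basis used in~\cite{BR}. Note that $f_0$ is non-zero at every node, while $f_{n-1}$ vanishes to order at least $K$ at every node. We write $\Theta_q$ and $f'_j$ for the same objects with $q$ in place of $p$.

\begin{Lemma}[Interpolation on the progression]\label{lem:newton}
The Taylor coefficients of $g/f_0$ of order less than $K$, at the points $t_1\tau^l$ with $0\le l<l_0$, can be prescribed arbitrarily by a choice of $g\in\Theta_p$.
\end{Lemma}

\begin{proof}
Let $e_i$ be the number of $i'<i$ with $\xi_{i'}=\xi_i$. For $0\le i,j\le n-2$, let $\mathcal F_{ij}$ be the Taylor coefficient of order $e_i$ of $f_j/f_0$ at $\xi_i$. Then $\mathcal F_{ij}=0$ for $j>i$. The points $t_1\tau^l$ are distinct modulo $p^{\mathbb Z}$, so $\mathcal F_{ii}\ne0$. Thus $(\mathcal F_{ij})$ is lower triangular and invertible. Its inverse gives the coefficients of $g$ in terms of the $f_j$.
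\end{proof}

Suppose $m'$ of the variables $z_1,\dots,z_N$ lie near a cluster $V$. Call a function \emph{negligible} if it is a sum of terms, each of which vanishes to order $K$ in one of the first $\min(m',m+1)$ cluster variables. These variables form a closed set of dimension less than $K$. So, by Lemma~\ref{lem:van}, $R_V$ kills negligible functions.

\begin{Proposition}[A separating insertion]\label{prop:sep}
For $N\ge m$ there is a linear combination $\Psi$ of products
\[
\prod_{i=1}^Ng(z_i)g'(z_i),\qquad g\in\Theta_p,\ g'\in\Theta_q,
\]
with the following properties.
\begin{enumerate}
\item It is negligible on every cluster of size greater than $m$, and on every cluster of size $m$ whose type is not $\pi$.
\item On a cluster of type $\pi$, in the variables $z_1,\dots,z_m$, it differs by a negligible function from
\[
\psi\prod_{i\le m}f_0(z_i)f'_0(z_i)\prod_{i>m}f_{n-1}(z_i)f'_{n-1}(z_i).
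\]
\end{enumerate}
\end{Proposition}

\begin{proof}
Take pairs $(l_\alpha,j_\alpha)$, for $1\le\alpha\le m$, with $0\le l_\alpha<l_0$ and $0\le j_\alpha<K$. By Lemma~\ref{lem:newton}, choose $g_\alpha\in\Theta_p$ so that $g_\alpha/f_0$ is $\zeta^{j_\alpha}+O(\zeta^K)$ at $z=t_1\tau^{l_\alpha}e^\zeta$, and is $O(\zeta^K)$ at the other points of the progression. Let $\Psi_p$ be the coefficient of $y_1\cdots y_m$ in
\[
\prod_{i=1}^N\big(f_{n-1}(z_i)+y_1g_1(z_i)+\dots+y_mg_m(z_i)\big).
\]
It is a linear combination of products $\prod_ig(z_i)$.

Each term of $\Psi_p$ assigns $g_1,\dots,g_m$ to $m$ distinct variables, and $f_{n-1}$ to all the others. So $\Psi_p$ is negligible on clusters of size greater than $m$.

Consider a cluster of size $m$, and recall that $g_\alpha/f_0$ is invariant under $z\mapsto pz$. We see that $\Psi_p$ is negligible unless the multisets $\{c_i+d\lambda_i\}$ and $\{l_\alpha\}$ agree. If they agree, then up to negligible terms $\Psi_p$ is
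\[
\prod_{i\le m}f_0(z_i)\prod_{i>m}f_{n-1}(z_i)
\]
times a monomial with exponents $j_\alpha$, symmetrized within each group of variables having the same $(c,\lambda)$. Such symmetrized monomials span all the polynomials of degree less than $K$ with this symmetry.

Construct $\Psi_q$ in the same way for the groups with the same $(c,\mu)$. Since $\psi$ has degree less than $K$, a linear combination of products $\Psi_p\Psi_q$ has both properties.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
By \eqref{gamma}, the flavor $(qu,pq/u)$ contributes the factor $\prod_i\theta_p(uz_i)$ to $\Delta$. Similarly, $(pu,pq/u)$ contributes $\prod_i\theta_q(uz_i)$. We use $2n$ such flavors to insert $\prod_ig(z_i)g'(z_i)$, with $g\in\Theta_p$ and $g'\in\Theta_q$. The flavors other than these and $(s_1,t_1)$ are called \emph{spectators}. Let $\Phi(z)$ be the product of $\Gamma(s_rz)\Gamma(t_r/z)$ over the spectators.

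From now on, $I_N[\Psi]$ and $J_B[\Psi]$ denote the integrals formed with the first flavor and the spectators, and with the insertion $\Psi$ of Proposition~\ref{prop:sep}. All the constants below are independent of $N$ and $F$.

\smallskip\noindent\emph{Step 1. Choice of the spectators.}
Fix a cluster $V$ of type $\pi$. At $\ep=0$, put
\[
\Phi_0(z)=\Gamma(s_1z)\Gamma(t_1/z)f_{n-1}(z)f'_{n-1}(z)\prod_{\nu\in V}W(z/\nu).
\]
By \eqref{gamma}, this is a product of equally many factors $\Gamma(\chi z)$ and $\Gamma(\chi'/z)$. Each parameter is a non-zero power of $t_1$ times powers of $p$ and $\tau$. Apply
\[
\Gamma(u)=-u^{-1}\Gamma(pu)\Gamma(qu)\Gamma(1/u)
\]
repeatedly to the factors whose parameter exceeds $1$. We arrive at
\[
\Phi_0(z)=\text{const}\cdot z^{-B_0}\prod_{j=1}^{n_1}\Gamma(\chi_jz)\Gamma(\chi'_j/z),\qquad0<\chi_j,\chi'_j<1,
\]
for some integer $B_0$.

As spectators, take the $n_1$ flavors $(\chi'_j,\chi_j)$, together with $F'=F-1-2n-n_1$ copies of a flavor $(\chi,\chi)$. Condition \eqref{bal} becomes
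\[
\chi^{2F'}=c_1\tau^{dF-N},
\]
with a constant $c_1>0$. If $C$ is large, then $F'\ge1$ and there is a solution with $0<\chi<1$.

On the unit circle, $W\ge0$, and $z^{B_0}\Phi_0(z)\Phi(z)$ is a non-zero constant times a squared modulus. Hence
\begin{equation}\label{pos}
\int_{|w_j|=1}\prod_{i<j}W(w_i/w_j)\prod_{j=1}^{N-m}w_j^{B_0}\Phi_0(w_j)\Phi(w_j)\frac{dw_j}{2\pi iw_j}\ne0.
\end{equation}
Move the spectators slightly to generic values, keeping \eqref{bal} and \eqref{pos}. Then $\Phi$ is finite and non-zero at the nodes. When $\ep$ varies, we multiply one spectator parameter by $e^{-\ep}$ to preserve \eqref{bal}.

\smallskip\noindent\emph{Step 2. The pole of $J_{B_0}[\Psi]$.}
For small $\ep\ne0$, the unit disc together with the small discs about the nodes is an admissible set. Sort the variables according to the circle they lie on. Then $J_B[\Psi]$ is a sum, over clusters $V'$ of size $m'\le N$, of
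\begin{multline}\label{term}
\frac1{(N-m')!}\int_{|w_j|=1}R_{V'}\Big(\frac{\Psi}{\prod_if_0(z_i)f'_0(z_i)}\prod_iG(z_i)\Big)\\
\times\prod_{i<j}W(w_i/w_j)\prod_{j=1}^{N-m'}w_j^B\,\Gamma(s_1w_j)\Gamma(t_1/w_j)\Phi(w_j)\frac{dw_j}{2\pi iw_j}.
\end{multline}
Here the $z_i$ are the cluster variables, and
\[
G(z)=z^Bf_0(z)f'_0(z)\Phi(z)\prod_{j=1}^{N-m'}W(z/w_j).
\]
This function is finite and non-zero at the nodes. By \eqref{bal}, its multiplier is
\[
\tau^N\cdot\frac{s_1t_1}{pq}\cdot\tau^{-(N-m')}=\gamma_{m'}.
\]
Also, $\Psi/\prod_if_0(z_i)f'_0(z_i)$ is a series in the power sums of the type of $V'$, because $g/f_0$ and $g'/f'_0$ are periodic. So Lemma~\ref{lem:type} turns the sum over the clusters of a given type $\pi'$ into a value of $\LL_{\pi'}$.

If $m'<m$, this value has a pole of order at most $\rho_0$, by the minimality of $m$. If $m'\ge m$ and $\pi'\ne\pi$, it is zero, by Proposition~\ref{prop:sep}. For $\pi'=\pi$, we use Proposition~\ref{prop:sep} and \eqref{socle}, and note that $G_\pi=\gamma_m^{-\sigma(V)}\prod_{\nu\in V}G(\nu)$.

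It follows that the coefficient of $\ep^{-\rho}$ in $J_{B_0}[\Psi]$ is a non-zero multiple of the integral \eqref{pos}. Thus $J_{B_0}[\Psi]$ has a pole of order $\rho>\rho_0$.

\smallskip\noindent\emph{Step 3. Convergence of the Fourier series.}
Only clusters of size at most $m$ contribute to \eqref{term}. Move all the $w_j$ together to the circle of radius $e^{-\delta}$ if $B\ge0$, and of radius $e^{\delta}$ if $B<0$. No pole is crossed if
\[
\delta=\min\big(\delta_0,\tfrac12\log(1/\chi)\big),
\]
for a suitable constant $\delta_0>0$. The cluster variables have modulus between $1$ and $2t_1$. So
\[
J_B[\Psi]=O\Big(\big((2t_1)^me^{-(N-m)\delta}\big)^{|B|}\Big)\qquad\text{as }|B|\to\infty,
\]
locally uniformly for small $\ep\ne0$.

For large $C$, we have $\log(1/\chi)\ge c_2(dF-N)/F$ with a constant $c_2>0$. Moreover,
\[
\frac{N(dF-N)}F\ge\frac d2\min(N,dF-N)\ge\frac{dC}2.
\]
Hence $(N-m)\delta>m\log(2t_1)$ once $C$ is large enough. The series \eqref{fourier} for $I_N[\Psi]$ then converges in an annulus containing the unit circle.

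\smallskip\noindent\emph{Step 4. The contradiction.}
Suppose \eqref{conj} holds. Replace $(s,t)$ by $(\beta s,t/\beta)$, with $\beta$ generic on the unit circle.

For generic $g$ and $g'$, our parameters at $\ep=0$ lie on no other hypersurface \eqref{hyp}. By Proposition~\ref{prop:nec}, the integral with the insertion $\prod_ig(z_i)g'(z_i)$ has a pole of order at most $\rho_0$. The theta functions have no poles. So this integral may be computed with contours admissible for the other flavors alone, and it is a polynomial in $g$ and $g'$. The bound on the order of the pole therefore holds for all $g$ and $g'$. By linearity, it holds for $I_N[\Psi]$.

By Step 3, the coefficient of $\ep^{-\rho}$ in $\sum_BJ_B[\Psi]\beta^{-NB}$ vanishes for generic $\beta$ on the unit circle. So it vanishes in each $J_B[\Psi]$. This contradicts Step 2, and proves Theorem~\ref{th:main}.\qed

\section{Concluding remarks}
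We have shown that the $D_{k+2}$ transformation for even $k$, and the $E_7$ transformation, are false. Both pass the large-rank test of~\cite{KL2}, so that test does not guarantee an identity at finite rank. The proof used very little about the dual integral, only that it is regular at a generic point of $s_1t_1=\tau^{-4h}$. So no change in the normalization of the dual flavors through $c_0$, and no constant prefactor, can repair the formulas.

The two counterexamples have the same source. The double pole at $n=h$ lets the chain of residues pass the zero at $n=2h$, where it would otherwise stop. When $k$ is odd, $\tau^{k/2}$ is not an integer power of $\tau$, and this double pole is absent. Whether \eqref{conj} holds for odd $k$ remains open. We have also not computed the constant $C$, nor treated the range $N\ge dF$.

\end{document}
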